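\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hx}{{\mathbb H}_X}
\newcommand{\Xn}{X^{[n]}}
\newcommand{\Xm}{X^{[m]}}
\newcommand{\la}{\lambda}
\newcommand{\g}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fz}{\mathfrak z}
\newcommand{\cO}{\mathcal O}
\newcommand{\br}{\mathbf r}
\newcommand{\bs}{\mathbf s}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\vac}{|0\rangle}

\begin{document}
\title[Linear systems and integral classes]
{Linear systems and integral cohomology classes of Hilbert schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

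\begin{abstract}
A short proof is given of the theorem of Qin and Wang describing an
integral basis for the cohomology of the Hilbert schemes of points on a
projective surface with $p_g=q=0$. The integral classes come from a
birational morphism between two families over a linear system of curves.
Neither the stability theorem for cup products nor Lehn's calculus of
tautological classes is needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective surface, and let $\Xn$ be the
Hilbert scheme of its subschemes of length $n$. The rational cohomology
groups of $\Xn$ are well understood. G\"ottsche \cite{Got} found their
dimensions, and Nakajima \cite{Na1} and Grojnowski \cite{Gro} showed that
$\Hx=\bigoplus_n H^*(\Xn;\Q)$ is freely generated from a vacuum vector
$\vac$ by creation operators $\fa_{-r}(\g)$, where $r\ge1$ and
$\g\in H^*(X;\Q)$. Qin and Wang \cite{QW} described the lattice of
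integral classes in these terms when $H^1(X;\cO_X)=H^2(X;\cO_X)=0$, and Li
and Qin \cite{LQ} extended the description to all surfaces with $b_1=0$.
For integral ring generators and for torsion, see \cite{Mar, Tot}.

Our aim is to prove the theorem of Qin and Wang directly from the
definition of the creation operators. The proof in \cite{QW} has three
ingredients. First, the Stability Theorem of \cite{LQW} is used to turn
integral classes into operators which preserve integrality. Second,
integral classes are supplied by Lehn's formula for the Chern classes of
tautological bundles \cite[Theorem~4.6]{Lehn} and by Nakajima's computation
of the cycles supported along a curve \cite[Theorem~9.14]{Na2}. Third, a
determinant computation shows that these classes span the lattice.

Shortcuts for the first and third ingredients can be found in the
literature. Mozgovoy \cite[Theorem~1.4]{Moz}, in the work closest to ours,
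reproves the integrality of the classes
$\fa_{-\la}(1)\vac/\fz_\la$ defined below, quoting Grojnowski's
disjoint-union product in place of the Stability Theorem. The self-duality
of integral forms of lattice vertex algebras, noted by Borcherds
\cite{Bor}, is proved by Dong and Griess \cite[Proposition~3.6]{DG} by
writing down a dual basis. We use both ideas, with proofs. They leave the
second ingredient in place: both \cite{QW} and \cite{Moz} rely on Lehn's
formula, which is derived in \cite{Lehn} from a Virasoro action and the
commutators of the Heisenberg operators with the boundary operator.

We replace the second ingredient by one elementary observation. A finite
subscheme of a smooth curve is determined by its cycle. So if the curve
moves in a large linear system $|L|$, forgetting the subscheme and keeping
its points defines a birational morphism, whose source is a projective
bundle and whose target is a complete intersection. Comparing their
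classes gives Lehn's formula for this $L$
(Proposition~\ref{prop_linear}). That case suffices for the classes
attached both to $H^0(X)$ and to $H^2(X)$. We have not found this
argument elsewhere.

To state the theorem, let $1\in H^0(X)$ be the unit and $x\in H^4(X)$ the
class of a point. For a partition $\la=(1^{d_1}2^{d_2}\cdots)$, of size
$|\la|$ and length $\ell(\la)$, put
\[
\fz_\la=\prod_{r\ge1}r^{d_r}d_r!,\qquad
\ep_\la=(-1)^{|\la|-\ell(\la)},\qquad
\fa_{-\la}(\g)=\prod_{r\ge1}\fa_{-r}(\g)^{d_r}.
\]
For $\alpha\in H^2(X)$, express the monomial symmetric function $m_\nu$ as
a polynomial in the power sums $p_r$, and substitute $\fa_{-r}(\alpha)$
for $p_r$. The result is the operator $\fm_{\nu,\alpha}$ of
\cite[Sects.~4.1 and 4.2]{QW}.

\begin{theorem}[{\cite[Theorem~1.1]{QW}}] \label{main}
Let $X$ be a smooth complex projective surface such that
$H^1(X;\cO_X)=H^2(X;\cO_X)=0$, and let $\alpha_1,\dots,\alpha_k$ be any
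$\Z$-basis of $H^2(X;\Z)/{\rm Tor}$. For every $n\ge0$, the classes
\[
\frac1{\fz_\la}\,\fa_{-\la}(1)\,\fa_{-\mu}(x)\,
\fm_{\nu^1,\alpha_1}\cdots\fm_{\nu^k,\alpha_k}\vac,
\qquad |\la|+|\mu|+\sum_{i=1}^k|\nu^i|=n,
\]
lie in $H^*(\Xn;\Z)/{\rm Tor}$ and are a $\Z$-basis of it.
\end{theorem}

The only theorems about Hilbert schemes that we quote are the smoothness
of $\Xn$, Brian\c{c}on's theorem on the punctual Hilbert scheme, and the
description of $\Hx$ as a Fock space over $\Q$. These are recalled in
Sect.~\ref{sect_basics}. In Sect.~\ref{sect_ops} we show that integral
classes are closed under the product of the Fock space. The linear system
argument and its consequences occupy Sect.~\ref{sect_classes}, and
Theorem~\ref{main} is deduced in Sect.~\ref{sect_bases}.

\medskip\noindent
{\bf Conventions.} The surface $X$ is connected and satisfies the
hypotheses of Theorem~\ref{main}. Cohomology has rational coefficients
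unless others are shown, and a class is {\it integral} if it comes from
cohomology with coefficients in $\Z$. By Hodge theory $X$ has no odd
cohomology. By the exponential sequence, every integral class in $H^2(X)$
is the first Chern class of a line bundle $L$; we denote this class by $L$
as well.

\section{\bf Basics on the Fock space of a surface}
\label{sect_basics}

The scheme $\Xn$ is a smooth projective variety of dimension $2n$
\cite{Fog}. Let $\pi:\Xn\to{\rm Sym}^n(X)$ be the Hilbert--Chow morphism.
By \cite{Bri}, the subschemes of length $r$ supported at a given point
form an irreducible variety of dimension $r-1$. Hence the fiber of $\pi$
over a cycle with $j$ distinct points is irreducible of dimension $n-j$.

For $r\ge1$ and $m\ge0$, let
$Q^{[m+r,m]}\subset X^{[m+r]}\times X\times\Xm$ be the closure of
\[
\{(\zeta\sqcup\eta,\,y,\,\eta)\mid \Supp(\zeta)=\{y\},\ y\notin\Supp(\eta)\},
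\]
as in \cite[Sect.~1.2]{Lehn}. It is a variety of dimension $2m+r+1$.
Viewed as a correspondence from $X\times\Xm$ to $X^{[m+r]}$, it defines
the creation operator
\[
\fa_{-r}(\g)(A)=[Q^{[m+r,m]}]_*(\g\otimes A),\qquad
\g\in H^*(X),\ A\in H^*(\Xm).
\]
We give $\Hx$ the Poincar\'e pairing $(-,-)$, with distinct summands
$H^*(\Xn)$ orthogonal, and denote adjoints by $\dagger$. Put
$\fa_r(\g)=(-1)^r\fa_{-r}(\g)^\dagger$ and $\vac=1\in H^0(X^{[0]})$. The
following theorem is due to Nakajima and Grojnowski, with the constants
computed in \cite{ES}; see \cite[Sect.~2.2]{Lehn} for these sign
conventions.

\begin{theorem} \label{fock}
For nonzero integers $r,s$, one has
$[\fa_r(\g),\fa_s(\g')]=-r\,\delta_{r,-s}\,(\g,\g')$. The monomials in
the operators $\fa_{-r}(\g)$, with $r\ge1$ and $\g$ in a fixed basis of
$H^*(X)$, give a $\Q$-basis of $\Hx$ when applied to $\vac$.
\end{theorem}

Thus $\Hx$ is a polynomial ring with unit $\vac$, in which $\fa_{-r}(\g)$
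is multiplication by
\[
p_r(\g):=\fa_{-r}(\g)\vac\in H^{2r-2+\deg\g}(X^{[r]}).
\]
{\it A product of elements of $\Hx$ always means this product}, and not
the cup product. Both the number of points and the cohomological degree
are additive under it. By Theorem~\ref{fock}, the operator
$\fa_{-r}(\g)^\dagger$ is the derivation determined by
\begin{equation} \label{deriv}
\fa_{-r}(\g)^\dagger\,p_s(\g')=(-1)^{r-1}r\,\delta_{r,s}\,(\g,\g').
\end{equation}

Let $\Lambda=\Z[e_1,e_2,\dots]$ be the ring of symmetric functions, where
$e_n$ is the $n$-th elementary symmetric function. For
$f\in\Lambda\otimes\Q=\Q[p_1,p_2,\dots]$ and $\g\in H^*(X)$, not
necessarily homogeneous, define $f(\g)\in\Hx$ by the substitution
$p_r\mapsto p_r(\g)$. The standard formulas for $e_n$
\cite[Sect.~I.2]{Mac} become
\begin{gather}
E(\g):=\sum_{n\ge0}e_n(\g)z^n
=\exp\Big(\sum_{r\ge1}\frac{(-1)^{r-1}}{r}\,p_r(\g)z^r\Big), \label{E}\\
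e_n(\g)=\sum_{|\la|=n}\frac{\ep_\la}{\fz_\la}\,p_\la(\g). \label{e_n}
\end{gather}
Since $p_r(\g)$ is linear in $\g$, we have $E(\g+\g')=E(\g)E(\g')$.

Let $\langle f,g\rangle$ be the Hall inner product of $f$ with $\omega(g)$,
where $\omega$ is the involution exchanging elementary and complete
symmetric functions. By \cite[Sects.~I.2 and I.4]{Mac},
\begin{equation} \label{hall}
\langle p_\la,p_\mu\rangle=\ep_\la\fz_\la\,\delta_{\la,\mu},\qquad
\langle m_\la,e_\mu\rangle=\delta_{\la,\mu}.
\end{equation}

\begin{lemma} \label{pairings}
Let $\g$, $\g_i$ and $\g_i'$ {\rm(}$1\le i\le\ell${\rm)} be classes in
$H^*(X)$.

{\rm (i)} If $r_1,\dots,r_\ell$ are positive integers with sum $n$, then
\[
\big(e_n(\g),\ p_{r_1}(\g_1)\cdots p_{r_\ell}(\g_\ell)\big)
=\prod_i(\g,\g_i).
\]

{\rm (ii)} If $(\g_i,\g_j')=\delta_{i,j}$ and $f_i,g_i\in\Lambda\otimes\Q$,
then
\[
\Big(\prod_i f_i(\g_i),\ \prod_i g_i(\g_i')\Big)
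=\prod_i\langle f_i,g_i\rangle.
\]
\end{lemma}
\begin{proof}
(i) By (\ref{deriv}) and (\ref{E}),
$\fa_{-r_i}(\g_i)^\dagger E(\g)=(\g,\g_i)z^{r_i}E(\g)$. Apply these
$\ell$ operators in turn, and pair with $\vac$.

(ii) By linearity we may take $f_i=p_{\la^i}$ and $g_i=p_{\mu^i}$. On
polynomials in the classes $p_s(\g_j')$, the operator
$\fa_{-r}(\g_i)^\dagger$ acts as
$(-1)^{r-1}r\,\partial/\partial p_r(\g_i')$. So the left side equals
$\prod_i\ep_{\la^i}\fz_{\la^i}\delta_{\la^i,\mu^i}$.
\end{proof}

\section{\bf Integral operators from disjoint unions}
\label{sect_ops}

\subsection{\bf Cycles representing the monomial classes}

Let $\br=(r_1,\dots,r_\ell)$ be a sequence of positive integers with sum
$n$. Following de Cataldo and Migliorini \cite{dCM}, consider
\[
Y_\br=\Big\{(y_1,\dots,y_\ell,\xi)\in X^\ell\times\Xn\ \Big|\
\pi(\xi)=\sum_i r_iy_i\Big\}.
\]
Let $U\subset X^\ell$ be the set of tuples with distinct entries; we use
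the same letter for every $\ell$. The part $Z_\br^\circ$ of $Y_\br$ over
$U$ is proper over $U$, with irreducible fibers of dimension $n-\ell$.
Its closure $Z_\br$ is therefore a variety of dimension $n+\ell$. The part
of $Y_\br$ over the tuples with exactly $j<\ell$ distinct entries has
dimension $2j+(n-j)<n+\ell$. Hence the Chow group of $Y_\br$ in dimension
$n+\ell$ is
\begin{equation} \label{top}
{\rm CH}_{n+\ell}(Y_\br)=\Z\cdot[Z_\br],
\end{equation}
and the coefficient of $[Z_\br]$ in a class can be read off over $U$.

We apply this to composites of correspondences (see
\cite[Chapter~16]{Ful} or \cite[Sect.~2.1]{Lehn}). Let $M_1,M_2,M_3$ be
smooth projective varieties, and let $S\subset M_1\times M_2$ and
$T\subset M_2\times M_3$ be subvarieties. The fiber product
$S\times_{M_2}T$ carries an intersection class of dimension
$\dim S+\dim T-\dim M_2$. Its push-forward $T\circ S$ is a cycle class on
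the image of $S\times_{M_2}T$ in $M_1\times M_3$. This construction
commutes with restriction to open subsets of $M_1$, and
$(T\circ S)_*=[T]_*[S]_*$ on cohomology.

The next lemma is well known.

\begin{lemma} \label{monomial}
$[Z_\br]_*(\g_1\otimes\cdots\otimes\g_\ell)
=p_{r_1}(\g_1)\cdots p_{r_\ell}(\g_\ell)$ for all $\g_i\in H^*(X)$.
\end{lemma}
\begin{proof}
For $\ell=1$ this is the definition of $p_r(\g)$. For $\ell>1$, write
$\br=(r,\bs)$ and $m=n-r$, and let $\Delta\subset X\times X$ be the
diagonal. By induction, it is enough to prove
\[
Q^{[n,m]}\circ(\Delta\times Z_\bs)=[Z_\br].
\]
The left side has dimension $(2m+r+1)+(m+\ell+1)-(2m+2)=n+\ell$. It is
supported on $Y_\br$, because $\pi(\xi)=ry+\pi(\eta)$ for all
$(\xi,y,\eta)\in Q^{[n,m]}$. By (\ref{top}) we may compute it over $U$.

Only pairs $(y,\eta)$ with $y\notin\Supp(\eta)$ then occur. Over such
pairs, disjoint union identifies $Q^{[n,m]}$ with $Z_{(r)}\times\Xm$. The
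maps
\[
Z_{(r)}\times\Xm\longrightarrow X\times\Xm\longleftarrow X\times Z_\bs
\]
are transverse at smooth points, since the first is the identity on $\Xm$
and the second is the identity on $X$. So over $U$ the intersection class
is the fundamental class of their fiber product $Z_{(r)}\times Z_\bs$.
Disjoint union maps the part of this variety over $U$ bijectively onto
$Z_\br^\circ$. The coefficient of $[Z_\br]$ is therefore $1$.
\end{proof}

\subsection{\bf Products of integral classes}

For $m,n\ge1$, let $\Gamma\subset(\Xm\times\Xn)\times X^{[m+n]}$ be the
closure of the graph of $(\xi,\eta)\mapsto\xi\sqcup\eta$, a morphism
defined on the open set of pairs with disjoint supports. The formula below
was announced by Grojnowski \cite[Sect.~3]{Gro}. Its consequence is
\cite[Proposition~3.5]{QW}, and is deduced from it in the same way in
\cite{Moz}.

\begin{proposition} \label{prop_product}
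For $A\in H^*(\Xm)$ and $B\in H^*(\Xn)$, we have
$AB=[\Gamma]_*(A\otimes B)$. Consequently the integral classes form a
subring of $\Hx$.
\end{proposition}
\begin{proof}
By Theorem~\ref{fock} and Lemma~\ref{monomial}, the formula amounts to
\[
\Gamma\circ(Z_\br\times Z_\bs)=[Z_{(\br,\bs)}]
\]
for all sequences $\br$ and $\bs$ with sums $m$ and $n$. The left side has
dimension $\dim Z_\br+\dim Z_\bs=\dim Z_{(\br,\bs)}$. It is supported on
$Y_{(\br,\bs)}$, because $\pi(\zeta)=\pi(\xi)+\pi(\eta)$ for all
$(\xi,\eta,\zeta)\in\Gamma$. So by (\ref{top}) we may again work over $U$.
There the supports are disjoint and $\Gamma$ is a graph. The composite is
thus the push-forward of $[Z_\br\times Z_\bs]$ by disjoint union, which
over $U$ is a bijection onto $Z_{(\br,\bs)}^\circ$. This proves the
formula. The last assertion holds because $[\Gamma]_*$ is defined on
cohomology with coefficients in $\Z$.
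\end{proof}

\section{\bf Integral classes from linear systems}
\label{sect_classes}

\subsection{\bf Subschemes of a moving curve}

For a line bundle $L$ on $X$, let $L^{[n]}$ be the vector bundle of rank
$n$ on $\Xn$ with fiber $H^0(L|_\xi)$ at $\xi$. We call $L$
{\it $n$-positive} if it is very ample, $\dim|L|\ge n$, and
$H^0(X;L)\to H^0(L|_\xi)$ is surjective for every $\xi$ of length at most
$n$. Any line bundle becomes $n$-positive after tensoring with every
sufficiently high power of a given ample bundle. For the last condition,
apply Serre vanishing to the ideal sheaf of the universal subscheme,
relative to the projection $X\times X^{[j]}\to X^{[j]}$, for $j\le n$.

The following is Lehn's formula \cite[Theorem~4.6]{Lehn} for such an $L$.
At $t=0$ it is the formula of Grojnowski and Nakajima for the symmetric
product of a curve \cite[Chapter~9]{Na2}. The description of the pairs
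$\xi\subset C$ as a zero locus is familiar from curve counting; see for
instance \cite{KST}.

\begin{proposition} \label{prop_linear}
Let $n\ge1$, and let $L$ be $n$-positive. Then for all $t\in\Q$,
\[
e_n(L+t\cdot1)=\sum_{j=0}^n t^j\,c_{n-j}(L^{[n]}).
\]
\end{proposition}
\begin{proof}
Put $P=|L|$, $N=\dim P$ and $h=c_1(\cO_P(1))$. Fix
$\br=(r_1,\dots,r_\ell)$ with sum $n$, write $y=(y_1,\dots,y_\ell)$, and
consider
\begin{align*}
W&=\{(y,\xi,C)\in Z_\br\times P\mid \xi\subset C\},\\
W'&=\{(y,C)\in X^\ell\times P\mid y_1,\dots,y_\ell\in C\}.
\end{align*}
We compute the classes of $W$ and $W'$ as zero schemes of regular sections
\cite[Proposition~14.1]{Ful}, omitting pull-backs from the notation.

First, $W$ is the zero scheme of the composite
$\cO_P(-1)\to H^0(X;L)\otimes\cO\to L^{[n]}$. The second arrow is
surjective, so $W$ is the bundle over $Z_\br$ of lines in its kernel. Thus
$W$ is a variety of dimension $(n+\ell)+(N-n)=N+\ell$, and
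\begin{equation} \label{W}
[W]=c_n\big(L^{[n]}\otimes\cO_P(1)\big)\cap[Z_\br\times P]
=\sum_{j=0}^n h^j\,c_{n-j}(L^{[n]})\cap[Z_\br\times P].
\end{equation}

Next, $W'$ is the intersection of $\ell$ divisors with classes $L_i+h$,
where $L_i$ is the pull-back of $L$ from the $i$-th factor. Each of its
components has dimension at least $N+\ell$. The fibers $C^\ell$ of
$W'\to P$ have dimension $\ell$, so every component dominates $P$. By
Bertini's theorem the general fiber is smooth and irreducible. Hence $W'$
is irreducible and generically reduced of dimension $N+\ell$, and
\begin{equation} \label{Wprime}
[W']=\prod_{i=1}^\ell(L_i+h)\cap[X^\ell\times P].
\end{equation}

Forgetting $\xi$ maps $W$ to $W'$. At a general point $(y,C)$ of $W'$, the
curve $C$ is smooth and $y\in U$. There is then exactly one subscheme
$\xi\subset C$ with $\pi(\xi)=\sum r_iy_i$, namely the divisor
$\sum r_iy_i$ on $C$, and $(y,\xi)$ lies in $Z_\br^\circ$. So $W\to W'$ has
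degree one, and $[W]$ pushes forward to $[W']$.

Now multiply (\ref{W}) and (\ref{Wprime}) by
$\g_1\otimes\cdots\otimes\g_\ell\in H^*(X^\ell)$ and push forward to $P$.
By the projection formula and Lemma~\ref{monomial}, we get
\[
\sum_{j=0}^n h^j\,
\big(c_{n-j}(L^{[n]}),\ p_{r_1}(\g_1)\cdots p_{r_\ell}(\g_\ell)\big)
=\prod_{i=1}^\ell\big((L,\g_i)+h\,(1,\g_i)\big)
\]
in $H^*(P)=\Q[h]/(h^{N+1})$. Both sides have degree at most $n\le N$ in
$h$. They are therefore equal as polynomials, and we may substitute $t$
for $h$. By Lemma~\ref{pairings}~(i), the right side becomes
$\big(e_n(L+t\cdot1),\,p_{r_1}(\g_1)\cdots p_{r_\ell}(\g_\ell)\big)$. These
monomials span $H^*(\Xn)$ as $\br$ and the $\g_i$ vary, and the pairing is
nondegenerate. The proposition follows.
\end{proof}

\begin{remark}
Although we do not need it, the formula follows for every $L$. Replace $L$
by $L\otimes H^{\otimes a}$ with $H$ ample. Both sides are polynomials in
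$a$, the right side by Grothendieck--Riemann--Roch. They agree for
$a\gg0$, and hence for $a=0$.
\end{remark}

\subsection{\bf Integrality of the three kinds of factors}

\begin{theorem} \label{thm_integral}
The following classes are integral:
\begin{enumerate}
\item[{\rm (i)}] $f(\alpha)$, for every $f\in\Lambda$ and every integral
class $\alpha\in H^2(X)$;
\item[{\rm (ii)}] $p_\la(1)/\fz_\la$, for every partition $\la$;
\item[{\rm (iii)}] $p_\la(x)$, for every partition $\la$.
\end{enumerate}
\end{theorem}
\begin{proof}
We use throughout that integral classes form a ring
(Proposition~\ref{prop_product}). Let $\alpha\in H^2(X)$ be integral, and
let $t\in\Z$ and $n\ge1$. Write $\alpha=L-L'$ with $L$ and $L'$ both
$n$-positive, hence $j$-positive for all $j\le n$. By
Proposition~\ref{prop_linear}, the series $E(L+t\cdot1)$ and $E(L')$ have
integral coefficients up to $z^n$. As $E(L')$ has constant term $1$, the
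same holds for
\[
E(\alpha+t\cdot1)=E(L+t\cdot1)\,E(L')^{-1}.
\]
In particular, $e_n(\alpha)$ and $e_n(1)$ are integral for every $n$.

(i) This follows because $\Lambda=\Z[e_1,e_2,\dots]$.

(ii) We use the induction devised in \cite[Lemma~3.6]{QW}. Put
$u_\la=p_\la(1)/\fz_\la$ and induct on $n=|\la|$, the case $n=0$ being
trivial. If $\la=(1^{d_1}2^{d_2}\cdots)$ has two unequal parts, then
$u_\la=\prod_r u_{(r^{d_r})}$, and each factor is integral by induction.
Otherwise $\la=(r^d)$. The class $u_\mu$ has cohomological degree
$2(|\mu|-\ell(\mu))$. So by (\ref{e_n}), the component of $e_n(1)$ in
degree $2(n-d)$ is
\[
(-1)^{n-d}\sum_{|\mu|=n,\ \ell(\mu)=d}u_\mu ,
\]
and this sum is integral. Each $\mu\ne\la$ in it has two unequal parts,
so $u_\mu$ is integral by the first case. Hence $u_\la$ is integral.

(iii) The class $p_\la(x)$ is a product of the integral classes
$p_r(x)=[Z_{(r)}]_*(x)$.
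\end{proof}

\section{\bf Integral bases and their duals}
\label{sect_bases}

It remains to write down a dual basis, in the manner of
\cite[Proposition~3.6]{DG}.

\begin{proof}[Proof of Theorem~\ref{main}]
By Poincar\'e duality on $X$, there are integral classes
$\beta_1,\dots,\beta_k\in H^2(X)$ with $(\alpha_i,\beta_j)=\delta_{i,j}$.
Then $(1,x,\alpha_1,\dots,\alpha_k)$ and $(x,1,\beta_1,\dots,\beta_k)$ are
dual bases of $H^*(X)$. For each tuple of partitions
$I=(\la,\mu,\nu^1,\dots,\nu^k)$ of total size $n$, put
\begin{align*}
B_I&=\frac{p_\la(1)}{\fz_\la}\;p_\mu(x)\;
\prod_{i=1}^k m_{\nu^i}(\alpha_i),\\
B_I^\vee&=\ep_\la\ep_\mu\;p_\la(x)\;\frac{p_\mu(1)}{\fz_\mu}\;
\prod_{i=1}^k e_{\nu^i}(\beta_i).
\end{align*}
The $B_I$ are the classes in the statement. They form a $\Q$-basis of
$H^*(\Xn)$ by Theorem~\ref{fock}, since the $m_\nu$ form a homogeneous
basis of $\Lambda\otimes\Q$. All the $B_I$ and $B_I^\vee$ are integral, by
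Theorem~\ref{thm_integral} and Proposition~\ref{prop_product}. Finally,
Lemma~\ref{pairings}~(ii) and (\ref{hall}) give
$(B_I,B_J^\vee)=\delta_{I,J}$. So every $A\in H^*(\Xn)$ satisfies
\[
A=\sum_I\,(A,B_I^\vee)\,B_I .
\]
If $A$ is integral, each coefficient is the pairing of two integral
classes, and so is an integer. Thus the $B_I$ form a $\Z$-basis of
$H^*(\Xn;\Z)/{\rm Tor}$.
\end{proof}

\begin{remark}
The vanishing of $H^2(X;\cO_X)$ served only to represent integral classes
in $H^2(X)$ by line bundles. For an arbitrary surface with $b_1=0$, the
argument reduces the theorem of \cite{LQ} to the integrality of
$e_n(\alpha)$ for non-algebraic integral classes $\alpha$. We do not
reprove that extension here.
\end{remark}

\end{document}
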